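\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\title[On the Ruijsenaars--Schneider functional equations]{Poincar\'e invariance for a fixed number of particles\\ and the functional equations\\ of Ruijsenaars and Schneider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}


\begin{abstract}
Deciding which pair potentials make the many-body systems of Ruijsenaars and Schneider relativistically invariant is a problem as old as the systems themselves. For $N$ particles, invariance amounts to a single functional equation. Its general solution is classical for $N=3$, but for arbitrary $N$ it has been found only under hypotheses on the singularities of the potential. Here we solve the equation for each $N\ge 3$, assuming only that the potential is even and continuously differentiable on a punctured interval. The solutions are $a\wp+b$, the additional solutions of Byatt-Smith and Braden when $N$ is even, and their degenerations. We also find all meromorphic solutions without assuming evenness. Lastly, we solve the quantum equation for each $N\ge5$ and each fixed step size. Besides the expected families, it has four sporadic trigonometric solutions, which occur for $N=5$, $6$, $7$, and $10$.
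\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Ruijsenaars and Schneider \cite{RS} discovered their integrable systems by asking when a certain ansatz for $N$ particles on a line realizes the Poincar\'e algebra. The question reduces to a functional equation for the pair potential. For three particles the equation leads to the Weierstrass function $\wp$, and the resulting potential works for every $N$. Ruijsenaars \cite{R} went on to quantize these systems and to prove that they are completely integrable.

\smallskip
The equation for $N$ particles does not imply the equation for three. Indeed, Byatt-Smith and Braden \cite{BB03} found a second elliptic family, which solves the equation when $N$ is even. One is thus led to ask for all solutions when $N$ is fixed.

\smallskip
In this paper we answer the question for every $N\ge3$, and we answer its quantum counterpart for every $N\ge5$. In both settings we show that the poles of a solution force it to be quasi-periodic. The solution then splits into an explicit polar part and an entire part, and the entire part is controlled by a growth estimate.

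\subsection{On the classical equation}
We write $x_{ij}:=x_i-x_j$. For an even function $f$, Ruijsenaars and Schneider take the light-cone generators and the boost to be
\begin{equation*}
S_{\pm}:=\sum_{i=1}^{N}e^{\pm p_i}\prod_{j\ne i}f(x_{ij}),\qquad B:=\sum_{i=1}^{N}x_i .
\end{equation*}
The relations $\{B,S_\pm\}=\pm S_\pm$ are automatic. With $F:=f^2$, the remaining relation $\{S_+,S_-\}=0$ of the Poincar\'e algebra reads
\begin{equation}\label{eq:C}
\sum_{i=1}^{N}\frac{\partial}{\partial x_i}\prod_{j\ne i}F(x_{ij})=0 .
\end{equation}
For $N=2$ this is no condition on an even function. The solutions of \cite{RS} and \cite{BB03} are, respectively,
\begin{equation}\label{eq:known}
F=a\wp+b\quad(\text{all } N),\qquad F=a\sqrt{(\wp-e_2)(\wp-e_3)}\quad (N\text{ even}),
\end{equation}
where $e_1,e_2,e_3$ are the values of $\wp$ at the half-periods, in any order.

Using Fourier transforms, Byatt-Smith and Braden \cite{BB03} showed that \eqref{eq:known} and its degenerations give all even solutions within a certain class of meromorphic functions. The singularities of these functions on the real axis are prescribed in advance: there is either one double pole or a periodic row of double poles. The problem without such hypotheses was left open.

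\subsection{On the quantum equation}
Fix $\eta\ne0$, and let $T_i$ be the shift $x_i\mapsto x_i+\eta$. Up to conjugation, Ruijsenaars' quantizations of $S_\pm$ have the form
\begin{equation*}
D_{\pm}:=\sum_{i=1}^{N}\Big(\prod_{j\ne i}h(\pm x_{ij})\Big)T_i^{\pm1},
\end{equation*}
with $h$ meromorphic on $\C$. In the commutator $[D_+,D_-]$ the terms $T_iT_k^{-1}$ with $i\neq k$ cancel. In terms of the even function $F(x):=h(x-\frac\eta2)h(-x-\frac\eta2)$, the relation $[D_+,D_-]=0$ therefore reads
\begin{equation}\label{eq:Q}
\sum_{i=1}^{N}\Big(\prod_{j\ne i}F\big(x_{ij}+\tfrac\eta2\big)-\prod_{j\ne i}F\big(x_{ij}-\tfrac\eta2\big)\Big)=0 .
\end{equation}
Ruijsenaars \cite{R} proved \eqref{eq:Q}, together with the identities for the higher commuting operators, for $h(x)=\sigma(x+\nu)/\sigma(x)$. Byatt-Smith and Braden \cite{BB02} obtained a converse for this system of identities, which includes the three-particle equation. We will impose only \eqref{eq:Q}, for one $N$ and one $\eta$.

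\subsection{On quasi-periodic functions with simple poles}
A \emph{period pair} $(\Lambda,\chi)$ consists of a discrete subgroup $\Lambda\subset\C$, of rank $0$, $1$, or $2$, and a character $\chi$ of $\Lambda$ of finite order. A function $K$ is \emph{$\chi$-quasi-periodic} if $K(x+\omega)=\chi(\omega)K(x)$ for all $\omega\in\Lambda$.

To each period pair we attach a function $g=g_{\Lambda,\chi}$. It has simple poles on $\Lambda$, no other poles, and residue $1$ at the origin. For $\chi=1$ we take
\begin{equation*}
g(x):=\frac1x,\qquad g(x):=\frac{\pi}{\omega}\cot\frac{\pi x}{\omega},\qquad g(x):=\zeta(x),
\end{equation*}
according as $\Lambda$ is $\{0\}$, $\Z\omega$, or a lattice with Weierstrass zeta function $\zeta$. For $\chi\ne1$, we choose a member $\omega$ of a basis of $\Lambda$ with $\chi(\omega)=e^{2\pi i\theta}$, $0<\theta<1$, and we put
\begin{equation*}
g_\omega(x):=\frac{2\pi i}{\omega}\cdot\frac{e^{2\pi i\theta x/\omega}}{e^{2\pi i x/\omega}-1}.
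\end{equation*}
We take $g:=g_\omega$ if $\Lambda=\Z\omega$, and $g(x):=\sum_{m\in\Z}\chi(\omega')^{-m}g_\omega(x+m\omega')$ if $\Lambda=\Z\omega+\Z\omega'$. The series converges geometrically. These are the functions behind Hirzebruch's elliptic genera of higher level \cite{HBJ}.

For $\chi\neq1$ the function $g$ is $\chi$-quasi-periodic and bounded away from its poles. By Liouville's theorem it is the only such function with its principal parts. It follows that $g$ is odd whenever $\chi^2=1$. For every $\chi$, both $g'$ and $g(x+\frac\eta2)-g(x-\frac\eta2)$ are $\chi$-quasi-periodic.

In rank two we have $g'=-\wp$ if $\chi=1$. If $\chi$ has order two, then $g^2=\wp-e_1$ and $(g')^2=(\wp-e_2)(\wp-e_3)$. Thus both families in \eqref{eq:known} have the form $ag'+b$.

\section{Results: On the classical equation}\label{section:classical}

Our first result says that the known list is complete. Nothing is assumed about analyticity or about the behavior at the origin.

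\begin{theorem}\label{theorem:even}
Let $N\ge3$ and $0<\delta\le\infty$. Let $F:(-\delta,\delta)\setminus\{0\}\to\C$ be even and of class $C^1$. Then \eqref{eq:C} holds for all distinct real $x_1,\dots,x_N$ with $|x_{ij}|<\delta$ if and only if $F$ is the restriction of
\begin{equation*}
a\,g_{\Lambda,\chi}'+b,\qquad a,b\in\C,
\end{equation*}
where either $\chi=1$, or else $N$ is even, $\chi$ has order two, and $b=0$.
\end{theorem}

Explicitly, the solutions are those in \eqref{eq:known} together with
\begin{equation*}
\frac{a}{x^2}+b,\qquad \frac{a}{\sinh^2\kappa x}+b,\qquad\text{and, for $N$ even,}\qquad \frac{a\cosh\kappa x}{\sinh^2\kappa x}.
\end{equation*}

\begin{corollary}
If $F$ as above satisfies \eqref{eq:C} for one odd $N\ge3$, then it is a Ruijsenaars--Schneider potential, and it satisfies \eqref{eq:C} for all $N$. If it satisfies \eqref{eq:C} for one even $N\ge4$, then it does so for all even $N$.
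\end{corollary}

Without evenness, the characters of order two are joined by those of any order dividing $N$.

\begin{theorem}\label{theorem:germ}
Let $N\ge3$, and let $F$ be meromorphic near $0\in\C$. Then \eqref{eq:C} holds near the origin of $\C^N$ if and only if one of the following holds:
\begin{enumerate}
\item[(i)] $F=a\,g_{\Lambda,\chi}'+b$, where $\chi^N=1$, and $b=0$ unless $\chi=1$;
\item[(ii)] $N=3$ and $F(x)=ax^{-2}+cx$.
\end{enumerate}
\end{theorem}

\section{Results: On the quantum equation}\label{section:quantum}

We call an even function $F$ \emph{trivial} if $F(x+\eta)=F(x)$, or if $N$ is odd and $F(x+\eta)=-F(x)$. For such a function every summand of \eqref{eq:Q} vanishes.

\begin{theorem}\label{theorem:quantum}
Let $N\ge5$ and $\eta\ne0$, and let $F$ be even and meromorphic on $\C$. Then \eqref{eq:Q} holds if and only if $F$ is trivial or belongs to the following list, in which $\kappa\in\C\setminus\{0\}$ and $\gamma:=\cosh(\kappa\eta/2)$.
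\begin{enumerate}
\item[(i)] We have $\chi^2=\chi^N=1$, $b=0$ unless $\chi=1$, and
\begin{equation*}
F(x)=a\big(g_{\Lambda,\chi}(x+\tfrac\eta2)-g_{\Lambda,\chi}(x-\tfrac\eta2)\big)+b.
\end{equation*}
\item[(ii)] Either $N=5$ and $e^{\kappa\eta}$ has order $4$, or $N=7$ and $e^{\kappa\eta}$ has order $3$, and
\begin{equation*}
F(x)=a\Big(4\cosh\kappa x-\frac{1}{\cosh\kappa x-\gamma}\Big).
\end{equation*}
\item[(iii)] Either $N=6$ and $e^{\kappa\eta/2}$ has order $5$, or $N=10$ and $e^{\kappa\eta/2}$ has order $3$, and
\begin{equation*}
F(x)=a\cosh\frac{\kappa x}{2}\,\Big(2-\frac{1}{\cosh\kappa x-\gamma}\Big).
\end{equation*}
\end{enumerate}
\end{theorem}

Family (i) with $\chi=1$ consists of Ruijsenaars' solutions and their limits. Two of the sporadic solutions have a compact form. For $\kappa=2i$ and $\eta=2\pi/3$, the functions in (ii) and (iii) are multiples of $\sin5x/\sin3x$ and $\sin4x/\sin3x$. This gives

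\begin{corollary}\label{corollary:sines}
For $(m,N)=(5,7)$ and $(m,N)=(4,10)$, we have
\begin{equation*}
\sum_{i=1}^{N}\prod_{j\ne i}\frac{\sin m(x_{ij}+\frac\pi3)}{\sin 3x_{ij}}
=\sum_{i=1}^{N}\prod_{j\ne i}\frac{\sin m(x_{ij}-\frac\pi3)}{\sin 3x_{ij}} .
\end{equation*}
\end{corollary}

\section{Closing remarks and a plan of the paper}

We do not classify the solutions of \eqref{eq:Q} for $N=3$ and $N=4$, and Theorem \ref{theorem:quantum} is false for these values. For $N=3$, any even $F$ for which $F(x)+F(x+\eta)$ is constant is a solution. For $N=4$, criterion \eqref{eq:criterion} below shows that both sine quotients of Corollary \ref{corollary:sines} are solutions.

\smallskip
In Section \ref{section:prelim} we verify the main families and collect the tools that we need. In Section \ref{section:germ} we prove Theorem \ref{theorem:germ}. In Section \ref{section:smooth} we show that a differentiable solution is automatically meromorphic, which gives Theorem \ref{theorem:even}. In Section \ref{section:proofQuantum} we prove Theorem \ref{theorem:quantum}. From now on,
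\begin{equation*}
n:=N-1 .
\end{equation*}

\section{Technical preliminaries}\label{section:prelim}

Sufficiency comes from the classical residue argument, see for example \cite{HBJ}.

\begin{lemma}\label{lemma:sufficient}
Let $\chi^N=1$, and let $b=0$ unless $\chi=1$. Then $ag'+b$ satisfies \eqref{eq:C}, and $a(g(x+\frac\eta2)-g(x-\frac\eta2))+b$ satisfies \eqref{eq:Q}.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:sufficient}]
We may assume that $a\neq0$ and that the $x_j$ are generic. By continuity we may also assume that $\eta\notin\Lambda$. Let $F$ be either function. The product $\prod_{j=1}^NF(u-x_j)$ is $\Lambda$-periodic in $u$, and its residues on $\C/\Lambda$ add up to zero. Indeed, in rank two it is elliptic, in rank one it tends to $b^N$ at both ends of the cylinder, and in rank zero it is $b^N+O(u^{-2})$ at infinity.

In the first case the residue at $u=x_i$ is $-a\,\partial_{x_i}\prod_{j\ne i}F(x_{ij})$. In the second case the residue at $u=x_i\mp\frac\eta2$ is $\pm a\prod_{j\ne i}F(x_{ij}\mp\frac\eta2)$.
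\end{proof}

For a meromorphic function $f$, we write $f_\omega(x):=f(x+\omega)$, and we let $f^{\otimes m}$ denote the function $f(t_1)\cdots f(t_m)$ of $m$ variables.

\begin{lemma}\label{lemma:tensor}
Let $f,\varphi_1,\dots,\varphi_s$ be non-zero meromorphic functions, where $s\le m$. If $f$ is not proportional to any $\varphi_i$, then $f^{\otimes m}$ is not a linear combination of the $\varphi_i^{\otimes m}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:tensor}]
Choose linear combinations $\lambda_1,\dots,\lambda_m$ of point evaluations such that $\lambda_i(f)=1$ for all $i$ and $\lambda_i(\varphi_i)=0$ for $i\le s$. Then apply $\lambda_i$ in the variable $t_i$.
\end{proof}

The next lemma controls the entire part of a solution. The iteration in its proof is of a kind that goes back to Borel.

\begin{lemma}\label{lemma:growth}
Let $n\ge2$, and let $(\Lambda,\chi)$ be a period pair. Let $K=K_0+H$, where $K_0$ is a constant multiple of $g$ or of $g'$, and $H$ is entire and $\chi$-quasi-periodic. Suppose that $(K^n)'$ is a finite linear combination of the functions $K^{(k)}(x)$ and $K^{(k)}(-x)$, $k\ge0$. Then $H$ is a polynomial of degree at most $1/(n-1)$.
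\end{lemma}

\begin{proof}[Proof of Lemma \ref{lemma:growth}]
The function $|H|$ is $\Lambda$-periodic, so in rank two $H$ is constant. Otherwise, let $\|x\|$ be the distance from $x$ to the real span of $\Lambda$, and put
\begin{equation*}
M(r):=1+\sup_{\|x\|\le r}|H(x)| .
\end{equation*}
Modulo $\Lambda$, the set $\|x\|\le r$ is a compact disc or annulus. Hence $M(r)$ is finite, and the supremum is attained on $\|x\|=r$. The function $K_0$ and each of its derivatives are bounded on $\|x\|\ge1$.

Let $r\ge1$ and $0<\varepsilon\le1$. Below, $C$ and $s$ denote constants independent of $r$ and $\varepsilon$. The hypothesis and Cauchy's estimates give
\begin{equation*}
|(K^n)'(x)|\le C\varepsilon^{-s}M(r+\varepsilon)\qquad\text{for } 1\le\|x\|\le r .
\end{equation*}
Integrating along a shortest segment from $\|x\|=1$ to $\|x\|=r$ and enlarging $C$, we get
\begin{equation*}
M(r)^n\le Cr\varepsilon^{-s}M(r+\varepsilon).
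\end{equation*}
We apply this repeatedly, with $\varepsilon=2^{-1},2^{-2},\dots,2^{-J}$. This yields
\begin{equation*}
\log M(r)\le\sum_{j=1}^{J}n^{-j}\log\big(C(r+1)2^{sj}\big)+n^{-J}\log M(r+1).
\end{equation*}
Letting $J\to\infty$ gives $M(r)=O(r^{1/(n-1)})$. Since $\|x\|\le|x|$, the result follows.
\end{proof}

For the quantum equation we use Nevanlinna's functions $m(r,f)$, $N(r,f)$, and $T(r,f)=m(r,f)+N(r,f)$. We need the following standard facts.

\begin{proposition}\cite[Chapters 1--3]{Ha}\label{proposition:Nevanlinna}
Let $f\ne0$ be meromorphic on $\C$.
\begin{enumerate}
\item[(a)] We have $m(r,1/f)\le T(r,f)+O(1)$, and $T(r,f)$ is non-decreasing.
\item[(b)] If $f$ is transcendental, then $T(r,f)/\log r\to\infty$. Moreover, for each $k\ge1$ we then have $m(r,f^{(k)}/f)=o(T(r,f))$ as $r\to\infty$ outside a set of finite measure.
\item[(c)] If $f$ is entire, then $\log\max_{|x|\le r}|f(x)|\le3T(2r,f)$.
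\end{enumerate}
\end{proposition}

\section{On the classical equation: Meromorphic solutions}\label{section:germ}

We single out two particles. Put $u:=x_1$, $v:=x_2$, $y:=u-v$, and
\begin{equation*}
P(t):=\prod_{j\ge3}F(t-x_j),\qquad
R(u,v):=\sum_{i\ge3}\frac{\partial}{\partial x_i}\Big(F(x_i-u)F(x_i-v)\prod_{j\ge3,\ j\ne i}F(x_{ij})\Big).
\end{equation*}
Then \eqref{eq:C} becomes
\begin{equation}\label{eq:two}
F'(y)P(u)+F(y)P'(u)+F'(-y)P(v)+F(-y)P'(v)+R(u,v)=0 .
\end{equation}
For any $\omega$, the function $R$ is holomorphic at a generic point of the hyperplane $y=\omega$.

Theorem \ref{theorem:germ} rests on three propositions, whose proofs come after that of the theorem. In each of them $F$ is a non-constant meromorphic germ satisfying \eqref{eq:C}.

\begin{proposition}\label{proposition:origin}
Either $N=3$ and $F(x)=cx$, or $F(x)=ax^{-2}+O(1)$ with $a\ne0$.
\end{proposition}

\begin{proposition}\label{proposition:continuation}
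If $F$ has a pole at $0$, then $F$ extends meromorphically to $\C$.
\end{proposition}

\begin{proposition}\label{proposition:periods}
If $F$ has a pole at $0$, then the poles of its extension form a discrete subgroup $\Lambda$, and $F$ is $\chi$-quasi-periodic for a character with $\chi^N=1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{theorem:germ}]
The functions in (i) are solutions by Lemma \ref{lemma:sufficient}. Next, let $N=3$ and $F(x)=x^{-2}+b+cx$. The left-hand side of \eqref{eq:C} is the sum of the residues of $\prod_{j=1}^3F(u-x_j)$. We expand this product. Terms with at least two factors $(u-x_j)^{-2}$ are $O(u^{-3})$ at infinity and contribute nothing. The terms with one such factor contribute
\begin{equation}\label{eq:6bc}
\sum_{i=1}^3\Big(2bc+c^2\sum_{j\ne i}x_{ij}\Big)=6bc .
\end{equation}
By scaling and continuity, the functions in (ii) are therefore solutions.

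Conversely, let $F$ be a solution. Constants belong to (i), so by Proposition \ref{proposition:origin} we may assume that $F(x)=x^{-2}+O(1)$. By Propositions \ref{proposition:continuation} and \ref{proposition:periods} we have $F=-g'+H$, where $\chi^N=1$ and $H$ is entire and $\chi$-quasi-periodic.

Take $x_N=u\notin\Lambda$, and take $x_1,\dots,x_n$ near $0$. Then \eqref{eq:C} says that
\begin{equation*}
\frac{\partial}{\partial u}\prod_{j=1}^{n}F(u-x_j)=-\frac{1}{2\pi i}\oint F(t-u)\prod_{j=1}^{n}F(t-x_j)\,dt,
\end{equation*}
where the contour is a small circle around $0$. Letting $x_1,\dots,x_n\to0$ gives
\begin{equation*}
(F^n)'(u)=-\Res_{t=0}F(t-u)F(t)^n .
\end{equation*}
The right-hand side is a finite linear combination of the $F^{(k)}(-u)$. By Lemma \ref{lemma:growth} we have $H(x)=b+cx$, with $c=0$ unless $N=3$.

If $\Lambda\ne\{0\}$, then quasi-periodicity gives $c=0$, and it gives $b=0$ unless $\chi=1$. If $\Lambda=\{0\}$ and $c\ne0$, then \eqref{eq:6bc} gives $b=0$.
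\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:origin}]
Suppose first that $F$ is holomorphic at $0$. Setting all $x_i=0$ gives $F(0)F'(0)=0$. Setting $x_1=\dots=x_n=0$ and $x_N=u$ gives
\begin{equation}\label{eq:regular}
F(u)^{n-1}F'(u)+F(0)^{n-1}F'(-u)+(n-1)F(0)^{n-2}F'(0)F(-u)=0 .
\end{equation}

If $F(0)\ne0$, we scale so that $F(0)=1$. Then $F'(0)=0$, and integrating gives $F(-u)=p(F(u))$, where $p(z):=(z^n+n-1)/n$. Thus $F=p(p(F))$. This polynomial equation has degree $n^2>1$, so $F$ is constant, a contradiction.

Hence $F(0)=0$. Since $F$ is not constant, \eqref{eq:regular} forces $n=2$ and $c:=F'(0)\ne0$, and it reads $F(u)F'(u)=-cF(-u)$. If $F(u)=cu+du^k+O(u^{k+1})$ with $k\ge2$, then comparing coefficients of $u^k$ gives $d\,(k+1+(-1)^k)=0$. Therefore $F(u)=cu$.

Suppose now that $F(y)=ay^{-k}+a_1y^{1-k}+\cdots$, with $k\ge1$ and $a\ne0$. We put $u=v+y$ in \eqref{eq:two} and expand in $y$. The coefficient of $y^{-k-1}$ is $-ka(1-(-1)^k)P(v)$, so $k$ is even. The coefficient of $y^{-k}$ then gives
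\begin{equation*}
(2-k)aP'(v)-2(k-1)a_1P(v)=0 .
\end{equation*}
Since $P$ has poles, $P$ and $P'$ are linearly independent. Hence $k=2$ and $a_1=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:continuation}]
We extract an addition theorem from \eqref{eq:two} and use it in the manner of Weierstrass. Suppose that $F$ is meromorphic on $|x|<r$. By the identity theorem, \eqref{eq:C} holds on the convex set where all $|x_{ij}|<r$.

Choose four generic configurations $(x_3,\dots,x_N)$ in the disc $|x|<r/4$, and let $P_1,\dots,P_4$ and $R_1,\dots,R_4$ be the corresponding functions. They are meromorphic for $|u|,|v|<3r/4$. Each $P_l$ has a pole at which the other three are regular. Hence the $P_l$ are linearly independent, and their Wronskian $W$ is not identically zero.

Equation \eqref{eq:two} now gives four linear equations for $F'(y)$, $F(y)$, $F'(-y)$, and $F(-y)$. Their determinant is
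\begin{equation*}
\det\big(P_l(u),P_l'(u),P_l(v),P_l'(v)\big)_{1\le l\le4}=\tfrac1{12}W(u)\,y^4+O(y^5),
\end{equation*}
which is not identically zero. By Cramer's rule, $F(u-v)=\Theta(u,v)$ for $|u-v|<r$, where $\Theta$ is meromorphic on the whole bidisc $|u|,|v|<3r/4$.

By the identity theorem $(\partial_u+\partial_v)\Theta=0$. The fibers of the map $(u,v)\mapsto u-v$ on the bidisc are convex, so $\Theta$ is a meromorphic function of $u-v$ alone. This extends $F$ to $|x|<3r/2$, and we iterate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:periods}]
Equation \eqref{eq:C} now holds on $\C^N$. Let $\omega$ be a pole of $F$, and let $k$ be the larger of the pole orders at $\omega$ and $-\omega$. Write
\begin{equation*}
F(\omega+\varepsilon)=c\,\varepsilon^{-k}+\cdots,\qquad F(-\omega-\varepsilon)=\hat c\,\varepsilon^{-k}+\cdots,\qquad (c,\hat c)\ne(0,0).
\end{equation*}
With $y=\omega+\varepsilon$, the coefficient of $\varepsilon^{-k-1}$ in \eqref{eq:two} gives $cP(v+\omega)=\hat cP(v)$. The differences $v-x_j$ are independent variables, so
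\begin{equation}\label{eq:tensorC}
c\,F_\omega^{\otimes(N-2)}=\hat c\,F^{\otimes(N-2)} .
\end{equation}
Hence $F_\omega=\chi(\omega)F$ for a constant $\chi(\omega)\ne0$. Conversely, every $\omega$ with this property is a pole, because $0$ is one. Thus the poles form a discrete subgroup, and $\chi$ is a character of it.

Finally, we have $k=2$, $c=a\chi(\omega)$, and $\hat c=a\chi(\omega)^{-1}$. So \eqref{eq:tensorC} gives $\chi(\omega)^N=1$.
\end{proof}

\section{On the classical equation: Differentiable solutions}\label{section:smooth}

In the next two propositions, $F$ is a non-constant even $C^1$ solution as in Theorem \ref{theorem:even}, and $G(y):=y^2F(y)$.

\begin{proposition}\label{proposition:smooth}
The function $G$ extends to an even $C^\infty$ function on $(-\delta,\delta)$, and $G(0)\ne0$.
\end{proposition}

\begin{proposition}\label{proposition:analytic}
The function $G$ is real-analytic on $(-\delta,\delta)$.
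\end{proposition}

\begin{proof}[Proof of Theorem \ref{theorem:even}]
The listed functions are even, and they are solutions by Lemma \ref{lemma:sufficient}. Conversely, let $F$ be a non-constant solution. By the two propositions, $F$ agrees near $0$ with an even meromorphic germ having a double pole. By the identity theorem this germ satisfies \eqref{eq:C}.

An even function in Theorem \ref{theorem:germ} (ii) also belongs to (i). So the germ is $ag'+b$, with $a\ne0$ and $\chi^N=1$. Evenness gives $\chi(\omega)=\chi(-\omega)$, that is, $\chi^2=1$. Since $F$ is real-analytic on $(0,\delta)$, it equals $ag'+b$ on the whole interval.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:smooth}]
We first average \eqref{eq:two}. Fix real numbers $u_0$ and $v_0$, possibly equal. Fix also a configuration $x^0=(x_3^0,\dots,x^0_N)$ of distinct points, different from $u_0$ and $v_0$, such that all of these points lie in an interval of length less than $\delta$. Let $\psi(x_3,\dots,x_N)\ge0$ be smooth, with integral $1$ and with support close to $x^0$. Integrating \eqref{eq:two} against $\psi$ and using evenness, we obtain
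\begin{equation}\label{eq:averaged}
F'(y)\big(w(u)-w(v)\big)+F(y)\big(w'(u)+w'(v)\big)+\rho(u,v)=0
\end{equation}
for $(u,v)$ near $(u_0,v_0)$ with $u\neq v$. Here $w:=\int\psi P$ and $\rho:=\int\psi R$.

The substitution $x_j\mapsto t-x_j$ shows that $w(t)$ is smooth near $u_0$ and $v_0$. The function $\rho$ is symmetric in $u$ and $v$. In $\rho$ we can move each derivative $\partial/\partial x_i$ onto $\psi$. Hence $\rho$ is of class $C^k$ whenever $F$ is of class $C^k$ on $(0,\delta)$.

\smallskip
\emph{The origin.} Since $F^2$ is not constant, there is an $s\in(0,\delta)$ with $F(s)F'(s)\ne0$. Take $u_0=v_0=0$, and take all $x_j^0$ close to $-s$. Then $P'(0)\ne0$, and so $w'(0)\ne0$ if the support of $\psi$ is small enough. Write
\begin{equation*}
w(y/2)-w(-y/2)=y\beta(y),\qquad \rho_0(y):=\rho(y/2,-y/2).
\end{equation*}
Then $\beta$ is smooth and even, $\beta(0)\ne0$, and $\rho_0$ is even. For $u=-v=y/2$, equation \eqref{eq:averaged} becomes $(y^2\beta^2F)'=-y\beta\rho_0$. Hence there is a constant $a_0$ such that, for small $y\ne0$,
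\begin{equation}\label{eq:local}
\beta(y)^2F(y)=\frac{a_0}{y^2}-\int_0^1\tau\,\beta(\tau y)\rho_0(\tau y)\,d\tau .
\end{equation}

Suppose that $a_0=0$. Then $F$ extends to an even $C^1$ function on $(-\delta,\delta)$, with $F'(0)=0$. By continuity \eqref{eq:regular} holds, and it says that $F^n-nF(0)^{n-1}F$ is constant. Thus $F$ takes finitely many values and is constant, a contradiction. Therefore $a_0\ne0$, and $|F(y)|\to\infty$ as $y\to0$.

\smallskip
\emph{Smoothness.} Let $y_0\in(0,\delta)$. Take $u_0=y_0$ and $v_0=0$, and take all $x_j^0$ small and positive. Then $|P(0)|$ is as large as we wish, while $P(y_0)$ stays bounded. So we can arrange that $w(y_0)\ne w(0)$.

Solving \eqref{eq:averaged} for $F'(y)$, with $v=0$, shows that $F'$ is of class $C^k$ near $y_0$ whenever $F$ is of class $C^k$ on $(0,\delta)$. By induction, $F$ is smooth on $(0,\delta)$. Then $\rho_0$ is smooth, and \eqref{eq:local} completes the proof.
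\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:analytic}]
Take $x_N=u\in(0,\delta)$, and take distinct $x_1,\dots,x_n$ near $0$. Consider the smooth function
\begin{equation*}
\varphi(t):=F(t-u)\prod_{j=1}^{n}G(t-x_j).
\end{equation*}
Since $G'(0)=0$, its divided difference at the doubled nodes $x_1,x_1,\dots,x_n,x_n$ is
\begin{equation*}
\sum_{i=1}^{n}\frac{d}{dt}\bigg|_{t=x_i}\frac{\varphi(t)}{\prod_{j\le n,\,j\ne i}(t-x_j)^2}
=G(0)\sum_{i=1}^{n}\frac{\partial}{\partial x_i}\prod_{j\le N,\,j\ne i}F(x_{ij}).
\end{equation*}
By the Hermite--Genocchi formula \cite{dB}, this divided difference is an average of $\varphi^{(2n-1)}/(2n-1)!$ over the convex hull of the nodes. Letting $x_1,\dots,x_n\to0$ in \eqref{eq:C} therefore gives
\begin{equation*}
G(0)\,(F^n)'(u)+\frac{1}{(2n-1)!}\frac{d^{2n-1}}{dt^{2n-1}}\bigg|_{t=0}F(u-t)G(t)^n=0 .
\end{equation*}
Since $G(0)\ne0$ and $2n-1\ge3$, this expresses $F^{(2n-1)}$ as a polynomial in the lower derivatives. Hence $F$ is real-analytic on $(0,\delta)$.

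We now repeat the derivation of \eqref{eq:local} without averaging, that is, with $w=P$ and $\rho=R$ at the configuration $x^0$. These functions are real-analytic near the origin, and hence so is $G$.
\end{proof}

\section{On the quantum equation: Proof of the classification}\label{section:proofQuantum}

In this section $N\ge5$, so that $n\geq4$. For an even meromorphic function $F$ we put
\begin{equation*}
\Phi(x):=F(x-\tfrac\eta2),\qquad \Psi(x):=F(x+\tfrac\eta2)=\Phi(x+\eta)=\Phi(-x).
\end{equation*}
If $\Phi$ and $\Psi$ are proportional, then $\Psi=\pm\Phi$. For non-trivial $F$, this can only happen with $\Psi=-\Phi$ and $N$ even.

We again state the propositions first. In the first three, $F$ is a non-trivial solution of \eqref{eq:Q}.

\begin{proposition}\label{proposition:qPoles}
Suppose that $\Phi$ is not entire. Then there is a period pair with $\chi^2=\chi^N=1$ such that $\Phi$ is $\chi$-quasi-periodic. The poles of $\Phi$ are simple, and they form the set $\Lambda\cup(\eta+\Lambda)$. We have $\eta\in\Lambda$ if and only if $\Phi$ and $\Psi$ are proportional.
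\end{proposition}

\begin{proposition}\label{proposition:qODE}
The function $E:=\Phi^n-\Psi^n$ is a finite linear combination of the $\Phi^{(k)}$ and $\Psi^{(k)}$, $k\ge0$.
\end{proposition}

\begin{proposition}\label{proposition:qEntire}
Suppose that $\Phi$ and $\Psi$ are not proportional. Then $\Phi$ is not entire, and
\begin{equation}\label{eq:split}
F(x)=a\big(g(x+\tfrac\eta2)-g(x-\tfrac\eta2)\big)+H(x),\qquad a\ne0,
\end{equation}
where $H$ is entire, even, and $\chi$-quasi-periodic. If $\Lambda$ has rank $0$ or $2$, then $H$ is constant. If $\Lambda=\Z\omega$, then $H$ is a Laurent polynomial in $e^{\pi ix/\omega}$.
\end{proposition}

\begin{proposition}\label{proposition:sporadic}
Let $\Lambda=2\pi i\Z$, $\chi^2=\chi^N=1$, and $\eta\notin\Lambda$. Let $F$ be given by \eqref{eq:split}, where $H$ is a non-constant, even, $\chi$-quasi-periodic Laurent polynomial in $e^{x/2}$. The solutions of \eqref{eq:Q} of this form are exactly the non-zero functions in parts \textup{(ii)} and \textup{(iii)} of Theorem \ref{theorem:quantum} with $\kappa=1$.
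\end{proposition}

\begin{proof}[Proof of Theorem \ref{theorem:quantum}]
Equation \eqref{eq:Q} is preserved when $x$ and $\eta$ are rescaled together. So the listed functions are solutions by Lemma \ref{lemma:sufficient} and Proposition \ref{proposition:sporadic}.

Conversely, let $F$ be a non-trivial solution. If $\Phi$ and $\Psi$ are not proportional, we apply Proposition \ref{proposition:qEntire}. A constant $H$ gives (i). A non-constant $H$ gives (ii) or (iii), by Proposition \ref{proposition:sporadic}.

There remains the case $\Psi=-\Phi$ with $N$ even. Here $E=2\Phi^n$, so Proposition \ref{proposition:qODE} supplies the hypothesis of Lemma \ref{lemma:growth} for $K=\Phi$. If $\Phi$ were entire, the lemma with $\Lambda=\{0\}$ and $K_0=0$ would make $\Phi$ constant, hence zero.

So Proposition \ref{proposition:qPoles} applies, with $\eta\in\Lambda$ and $\chi(\eta)=-1$. We write $\Phi=2ag+H$ with $H$ entire. By the lemma $H$ is constant, hence zero. Thus
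\begin{equation*}
F(x)=2a\,g(x+\tfrac\eta2)=a\big(g(x+\tfrac\eta2)-g(x-\tfrac\eta2)\big),
\end{equation*}
which belongs to (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:qPoles}]
Put $u:=x_1$, $v:=x_2$, $y:=u-v$, and $m:=N-2\ge3$. Let
\begin{equation*}
P(t):=\prod_{j\ge3}\Phi(t-x_j),\qquad Q(t):=\prod_{j\ge3}\Psi(t-x_j).
\end{equation*}
For any $\omega$, the terms of \eqref{eq:Q} with $i\ge3$ are holomorphic at a generic point of the hyperplane $y=\omega$. Hence the same is true of
\begin{equation}\label{eq:qTwo}
\Phi(y)\big(P(u)-Q(v)\big)+\Psi(y)\big(P(v)-Q(u)\big).
\end{equation}
Let $\Lambda$ be the group of all $\omega$ such that $\Phi_\omega=\chi(\omega)\Phi$ for some constant $\chi(\omega)$. Since $F$ is even, we have $\chi^2=1$. The last assertion of the proposition holds by the definition of $\Lambda$. Once $0$ is known to be a pole, $\Lambda$ consists of poles and is therefore discrete.

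\smallskip
\emph{The proportional case.} Here $N$ is even, $Q=P$, and \eqref{eq:qTwo} equals $2\Phi(y)(P(u)-P(v))$. At a pole $\omega$ we get $\Phi_\omega^{\otimes m}=\Phi^{\otimes m}$, so that $\omega\in\Lambda$. Thus the set of poles is $\Lambda$. Generically $P(u)-P(v)$ vanishes only to first order on $y=0$, so the poles are simple.

\smallskip
\emph{The non-proportional case.} Let $\omega$ be a pole of $\Phi$, and let $k$ be the larger of the pole orders of $\Phi$ and $\Psi$ at $\omega$. Let $c$ and $\hat c$ be their respective coefficients of $(x-\omega)^{-k}$. The leading term of \eqref{eq:qTwo} gives
\begin{equation}\label{eq:tensorQ}
c\big(\Phi_\omega^{\otimes m}-\Psi^{\otimes m}\big)+\hat c\big(\Phi^{\otimes m}-\Psi_\omega^{\otimes m}\big)=0 .
\end{equation}
Note that $\Phi_\omega$ is not proportional to $\Psi_\omega$. If $c\ne0$, then Lemma \ref{lemma:tensor} shows that $\Phi_\omega$ is proportional to $\Phi$ or to $\Psi$, so that $\omega\in\Lambda\cup(\eta+\Lambda)$. If $c=0$, then $\Psi_\omega$ is proportional to $\Phi$, and $\Phi$ has a pole of order $k$ at $0$. Since $\Phi(\eta-x)=\Phi(x)$, in all cases $0$ and $\eta$ are poles of the same order.

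Now write $\Phi(y)=ay^{-l}+a_1y^{1-l}+\cdots$ with $a\neq 0$, and expand \eqref{eq:qTwo} with $u=v+y$. The coefficient of $y^{-l}$ is $a(1+(-1)^l)(P-Q)(v)$, so $l$ is odd. If $l\ge3$, then the coefficient of $y^{1-l}$ vanishes as well:
\begin{equation*}
a(P'+Q')(v)+2a_1(P-Q)(v)=0 .
\end{equation*}
Taking the coefficient of $(v-x_3)^{-l-1}$ here gives $\Phi^{\otimes(m-1)}=\Psi^{\otimes(m-1)}$, a contradiction. So $l=1$.

This rules out the case $c=0$ above, since then $k=1$ and $\omega$ would not be a pole of $\Phi$. The poles are therefore as claimed. Finally, for $\omega\in\Lambda$ we have $c=-\hat c=a\chi(\omega)$, and \eqref{eq:tensorQ} becomes
\begin{equation*}
\big(\chi(\omega)^m-1\big)\big(\Phi^{\otimes m}+\Psi^{\otimes m}\big)=0.
\end{equation*}
Hence $\chi^N=\chi^m=1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:qODE}]
If $\Phi$ is entire, we set $x_1=\dots=x_n=0$ and $x_N=u$ in \eqref{eq:Q}. Otherwise $\Phi$ and $\Psi$ have simple poles at $0$, with residues $a$ and $-a$. For generic $x_N=u$ and for $x_1,\dots,x_n$ near $0$, equation \eqref{eq:Q} reads
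\begin{align*}
\prod_{j=1}^{n}\Phi(u-x_j)&-\prod_{j=1}^{n}\Psi(u-x_j)\\
&=-\frac{1}{2\pi ia}\oint\Big(\Psi(u-t)\prod_{j=1}^{n}\Phi(t-x_j)+\Phi(u-t)\prod_{j=1}^{n}\Psi(t-x_j)\Big)dt ,
\end{align*}
where the contour is a small circle around $0$. We let $x_1,\dots,x_n\to0$ and evaluate the residue at $t=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:qEntire}]
Suppose for the moment that $\Phi$ has poles. Its residues at $0$ and $\eta$ are opposite, because $\Phi(\eta-x)=\Phi(x)$. Proposition \ref{proposition:qPoles} then gives \eqref{eq:split}, and in rank two $H$ is constant by Liouville's theorem. It remains to treat the cases where $\Phi$ is entire or $\Lambda$ has rank at most one.

Suppose first that $\Phi$ is rational. If $\Phi(x)\sim cx^d$ at infinity with $d\ge1$, then $E(x)=\Phi(x)^n-\Phi(x+\eta)^n$ has degree $nd-1>d$. This contradicts Proposition \ref{proposition:qODE}. So $\Phi$ is bounded at infinity. Since $\Phi$ is not constant, it has poles, $\Lambda=\{0\}$, and $H$ is constant.

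Suppose next that $\Phi$ is transcendental. We argue in the spirit of Clunie's lemma \cite{Cl}. The Wronskian $\Delta:=\Phi\Psi'-\Phi'\Psi$ is not identically zero, and
\begin{equation*}
n\Phi^{n-1}\Delta=n\Psi'E-\Psi E',\qquad n\Psi^{n-1}\Delta=n\Phi'E-\Phi E' .
\end{equation*}
For a sufficiently large $k_0$, put
\begin{equation*}
\mu:=\max(|\Phi|,|\Psi|),\qquad L:=1+\sum_{k=1}^{k_0}\Big(\Big|\frac{\Phi^{(k)}}{\Phi}\Big|+\Big|\frac{\Psi^{(k)}}{\Psi}\Big|\Big).
\end{equation*}
Proposition \ref{proposition:qODE} gives $\mu^{n-1}|\Delta|\le CL^2\mu^2$ for a constant $C\geq1$, and clearly $|\Delta|\le L\mu^2$. Together these yield
\begin{equation}\label{eq:clunie}
\max(1,\mu)^{n-3}\,|\Delta|\le CL^2 .
\end{equation}

Let $T(r):=T(r,\Phi)=T(r,\Psi)$. By \eqref{eq:clunie} and Proposition \ref{proposition:Nevanlinna}, outside a set of finite measure we have $m(r,\Delta)=o(T(r))$ and
\begin{equation*}
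(n-3)\,m(r,\Phi)\le m(r,1/\Delta)+o(T(r))\le N(r,\Delta)+o(T(r)).
\end{equation*}
Since $n\ge4$ and $N(r,\Delta)=O(N(r,\Phi))$, we get $T(r)=O(N(r,\Phi))$ outside that set. By Proposition \ref{proposition:Nevanlinna} (b), this is impossible if $\Phi$ has finitely many poles.

So $\Lambda=\Z\omega$ and $N(r,\Phi)=O(r)$. By monotonicity, $T(r)=O(r)$ for all large $r$. The polar part of $\Phi$ is a rational function of $e^{\pi ix/\omega}$, so its characteristic is $O(r)$ as well. By Proposition \ref{proposition:Nevanlinna} (c), the function $H$ has exponential type. Since $H$ has period $2\omega$, it is a Laurent polynomial in $e^{\pi ix/\omega}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{proposition:sporadic}]
We have $g(x)=\frac12\coth\frac x2$ if $\chi=1$, and $g(x)=1/(2\sinh\frac x2)$ otherwise. Let the index $k$ run over $\Z$ in the first case and over $\frac12+\Z$ in the second. We scale $F$ so that $a=-\frac12$. For $\operatorname{Re}x$ large, we then have
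\begin{equation*}
F(x)=H(x)+\sum_{k>0}\sinh(k\eta/2)\,e^{-kx}=:\sum_kf_ke^{kx}.
\end{equation*}
Let $d>0$ be the largest $k$ with $f_k\ne0$. Since $H$ is even,
\begin{equation}\label{eq:reflection}
f_{-k}-f_k=\sinh(k\eta/2)\qquad\text{for all }k .
\end{equation}

\smallskip
\emph{A criterion.} We apply the residue theorem to $\prod_{j=1}^NF(u-x_j)$ on a wide rectangle of height $2\pi$. The residues are as in Lemma \ref{lemma:sufficient}. Thus \eqref{eq:Q} says that the expansions at $\operatorname{Re}u=\pm\infty$ have the same constant term. Since $F$ is even, these constant terms are the finite sums
\begin{equation*}
\sum_{k_1+\dots+k_N=0}f_{k_1}\cdots f_{k_N}\,e^{\mp(k_1x_1+\dots+k_Nx_N)} .
\end{equation*}
Hence \eqref{eq:Q} is equivalent to
\begin{equation}\label{eq:criterion}
f_{k_1}\cdots f_{k_N}=f_{-k_1}\cdots f_{-k_N}\qquad\text{whenever } k_1+\dots+k_N=0 .
\end{equation}

\smallskip
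\emph{Necessary conditions.} Assume \eqref{eq:criterion}. We introduce the integers $D:=2d$ and $S:=Nd$, and the set
\begin{equation*}
J:=\{j\in\Z_{\ge0}: f_{d-j}\ne0\},
\end{equation*}
which contains $0$. Since $f_k=0$ for $k>d$, criterion \eqref{eq:criterion} implies:
\begin{equation}\label{eq:forbidden}
\text{$S$ is not a sum of $N$ elements of $J$ of which one exceeds $D$.}
\end{equation}

By \eqref{eq:reflection}, an integer $j>D$ lies in $J$ if and only if $e^{(j-d)\eta}\ne1$. Applying \eqref{eq:forbidden} to $S+0+\dots+0$ gives
\begin{equation}\label{eq:torsion}
e^{(N-1)d\eta}=1 .
\end{equation}
So $e^\eta$ has a finite order $\ell\ge2$. From here on, congruences are modulo $\ell$. We have $e^{(j-d)\eta}=1$ exactly when $j\equiv S$. Taking $j=D-S$ shows that $D\equiv2S$.

Every $j\in J$ with $j<S-D$ is divisible by $\ell$. Otherwise $S-j$ would exceed $D$ and lie in $J$, contrary to \eqref{eq:forbidden}. Since $N\ge5$, we have $D<S-D$, and we draw two conclusions.
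\begin{enumerate}
\item[(a)] If $D<j<S-D$, then $j\equiv0$ or $j\equiv S$.
\item[(b)] If $0\le j\le D$, then $j\equiv0$, $S$, or $2S$. Indeed, if $j\not\equiv S$, then \eqref{eq:reflection} shows that $j$ or $D-j$ lies in $J$.
\end{enumerate}

Suppose that $\ell=2$. Then (b) with $j=1$ shows that $S$ is odd, and hence $J\subset2\Z$. Also $d$ is an integer, because $D\equiv 2S$, and so both $N$ and $d$ are odd. Thus $F(x+\eta)=-F(x)$, and $F$ is trivial. We discard these solutions, as explained in Remark \ref{remark:trivial} below.

So let $\ell\ge3$. By (a) there are at most two integers strictly between $D$ and $S-D$, which means that
\begin{equation*}
(N-4)d\le3 .
\end{equation*}
If $D\ge3$, then (b) forces $\ell=3$ and $S\not\equiv0$. The candidates for $(N,d)$ are $(5,2)$, $(5,3)$, and $(6,\frac32)$. The first violates $D\equiv2S$, and the other two have $S\equiv0$.

So $D\le2$, and \eqref{eq:torsion} shows that $\ell$ divides $N-1$. If $d=1$, then $N\in\{5,6,7\}$, and (a) with $j=3$ excludes $(N,\ell)=(6,5)$ and $(7,6)$. If $d=\frac12$, then $N\in\{6,8,10\}$, and (a) with $j=2$ excludes $(N,\ell)=(8,7)$ and $(10,9)$.

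Four cases remain. In each of them $\ell>D$, so $J$ contains none of $1,\dots,D$:
\begin{equation*}
\begin{array}{c|c|c|c|l}
N&d&\ell&S&J\\ \hline
5&1&4&5&\{0,3,4,6,7,\dots\}\\
7&1&3&7&\{0,3,5,6,8,\dots\}\\
6&1/2&5&3&\{0,2,4,5,6,\dots\}\\
10&1/2&3&5&\{0,3,4,6,7,\dots\}
\end{array}
\end{equation*}

\smallskip
\emph{The four solutions.} Put $\gamma:=\cosh(\eta/2)$. For $d=1$, the conditions $f_0=f_{-1}=0$ give $H(x)=-2\sinh(\eta/2)\cosh x$. Thus
\begin{equation*}
F(x)=-\frac{\sinh(\eta/2)}{2}\Big(4\cosh x-\frac{1}{\cosh x-\gamma}\Big).
\end{equation*}
For $d=\frac12$, the condition $f_{-1/2}=0$ gives $H(x)=-2\sinh(\eta/4)\cosh\frac x2$. Thus
\begin{equation*}
F(x)=-\sinh(\eta/4)\cosh\frac x2\,\Big(2-\frac{1}{\cosh x-\gamma}\Big).
\end{equation*}
In the latter case $N-1$ is odd, so \eqref{eq:torsion} says that $e^{\eta/2}$ itself has order $\ell$. These are the functions in (ii) and (iii).

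Conversely, for each of these functions the set $J$ is the one in the table. In no row is $S$ a sum of elements of $J$. Hence both sides of \eqref{eq:criterion} always vanish, and \eqref{eq:Q} holds.
\end{proof}

\begin{remark}\label{remark:trivial}
In Proposition \ref{proposition:sporadic}, ``solutions'' is to be read as ``non-trivial solutions''. The case $\ell=2$ of its proof produces only trivial ones, and Theorem \ref{theorem:quantum} lists those separately. The four sporadic solutions are non-trivial, since in each row of the table $J\not\subset\ell\Z$.
\end{remark}

\begin{thebibliography}{9999}

\bibitem{dB} C. de Boor, {\em Divided differences}, Surv. Approx. Theory {\bf 1} (2005), pp. 46--69.

\bibitem{BB02} J. G. B. Byatt-Smith, H. W. Braden, {\em On a functional equation of Ruijsenaars}, Theoret. and Math. Phys. {\bf 133} (2002), pp. 1619--1630.

\bibitem{BB03} J. G. B. Byatt-Smith, H. W. Braden, {\em Functional equations and Poincar\'e invariant mechanical systems}, SIAM J. Math. Anal. {\bf 34} (2003), pp. 736--758.

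\bibitem{Cl} J. Clunie, {\em On integral and meromorphic functions}, J. London Math. Soc. {\bf 37} (1962), pp. 17--27.

\bibitem{Ha} W. K. Hayman, {\em Meromorphic functions}, Clarendon Press, Oxford, 1964.

\bibitem{HBJ} F. Hirzebruch, T. Berger, R. Jung, {\em Manifolds and modular forms}, Aspects of Mathematics E20, Vieweg, Braunschweig, 1992.

\bibitem{R} S. N. M. Ruijsenaars, {\em Complete integrability of relativistic Calogero--Moser systems and elliptic function identities}, Comm. Math. Phys. {\bf 110} (1987), pp. 191--213.

\bibitem{RS} S. N. M. Ruijsenaars, H. Schneider, {\em A new class of integrable systems and its relation to solitons}, Ann. Physics {\bf 170} (1986), pp. 370--405.

\end{thebibliography}
\end{document}
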